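\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{structure}{Structure Theorem}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\HM}{{}^U\!\cM_U}
\newcommand{\HB}{{}^U_U\cM^U_U}
\newcommand{\YD}{{}_U\mathbf{YD}^U}
\newcommand{\LYD}{{}^U_U\mathbf{YD}}
\newcommand{\co}{{}^{\mathrm{co}\,U}\!}
\newcommand{\sU}{{}_\triangleright U}
\newcommand{\tU}{U_\triangleleft}
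\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Hopf bimodules for bialgebroids without translation maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chemla and Kowalzig that the Hopf
bimodules over a flat left and right Hopf algebroid, with either the tensor or
the cotensor product, form a braided monoidal category equivalent to that of
Yetter-Drinfel'd modules. The proof replaces coinvariants by a quotient, and uses
only that the Galois maps are bijective, never a formula for their inverses. It
also gives the exact hypothesis for the underlying fundamental theorem of Hopf
modules. An example shows that this auxiliary theorem fails under the one-sided
flatness assumption with which it was originally stated.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

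Over a Hopf algebra, a Hopf module is free on its coinvariants \cite{Sw}. If it
carries two actions and two coactions, as the one-forms of a bicovariant
differential calculus do \cite{Wo}, then freeness accounts for two of the four
structures, and the other two survive as a Yetter-Drinfel'd (YD) structure on the
coinvariants. Schauenburg \cite{Sch1} made this into an equivalence of braided
monoidal categories. His result was extended to Hopf algebras in braided
categories by Bespalov and Drabant \cite{BD}, and to Hopf algebroids with
bijective antipode by Han \cite{Ha}. Chemla and Kowalzig \cite{CK} extended it to
left and right Hopf algebroids $(U,A)$, which need not have an antipode.

\subsection*{Aims and objectives}
In \cite{CK}, the place of the antipode is taken by four \emph{translation maps},
obtained by inverting Galois maps and subject to some thirty identities. The
projection onto coinvariants, the adjoint action, the inverses of the comparison
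maps, and the braiding are written in these terms and verified by computation.
Our aim is a proof that needs none of these identities. It rests on three
observations.
\begin{itemize}
\item The Galois map of a comodule is natural, so its bijectivity can be tested on
cofree comodules. For a Hopf module $M$, applying $-\ot_U A$ turns it into the
isomorphism of the fundamental theorem.
\item For a Hopf bimodule, the quotient $M\ot_U A$ is a left $U$-module from the
outset. No adjoint action has to be constructed, and the YD condition is just the
linearity of the right coaction.
\item The tensor and cotensor products of $U\ot_A P$ and $U\ot_A Q$ are computed by
cancelling one copy of $U$. This leaves $Q\ot_A P$ and $P\ot_A Q$, respectively, so
the YD braiding is all that is needed to compare them.
\end{itemize}

Several ingredients have precedents. For bialgebras and quasi-bialgebras, the
quotient was used by Schauenburg \cite{Sch3} and Saracco \cite{Sa}. Our map
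\eqref{ellY} comes from viewing Hopf modules as (op)lax module functors; see
\cite{SZ} for bialgebras. Han and Schauenburg \cite{HS} obtained
Lemma~\ref{galois} and a structure theorem for Hopf modules under faithful
flatness assumptions, working with translation maps. That a braiding compares a
tensor product with its reverse is due to Joyal and Street \cite{JS}. For Hopf
monoids, the interplay of the two products is related to the YD braiding in
\cite{SS}.

\subsection*{Main results}
We first prove, in Lemma~\ref{galois} and Theorems~\ref{fund} \& \ref{equiv}:

\begin{structure}
Let $(U,A)$ be a left bialgebroid all of whose left comodules are Hopf-Galois. This
holds if $U$ is a right Hopf algebroid and $\sU$ is flat. Then $\tU\ot_A-$ and
$\co(-)$ form adjoint equivalences
\[
{}_A\cM\simeq\HM\qquad\text{and}\qquad\YD\simeq\HB .
\]
\end{structure}

In \cite[Thms.~1.13 \& 2.3]{CK}, this is stated for right Hopf algebroids with
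$\tU$ flat in place of $\sU$. That version is false, by Example~\ref{ex1}. The
correction does not affect the main theorem of \cite{CK}, the second theorem of its
introduction, whose equivalences assume both modules to be flat. We prove it under
its original hypotheses in Lemma~\ref{products} and Theorem~\ref{braided}:

\begin{main}
Let $(U,A)$ be a left bialgebroid.
\begin{enumerate}
\item $(\HB,\ot_U,U)$ is a monoidal category.
\item If $\tU$ and $\sU$ are flat, then $(\HB,\bx_U,U)$ is a lax monoidal category.
\item If, in addition, $U$ is a left and right Hopf algebroid, then the category in
\textup{(ii)} is monoidal, and there are braidings and braided monoidal equivalences
\[
(\HB,\ot_U,\tau)\simeq(\HB,\bx_U,\tau')\simeq(\YD,\ot_A,\sigma)
\simeq(\LYD,\ot_A,\sigma').
\]
Here $\sigma(p\ot q)=q_{[0]}\ot q_{[1]}p$, and $\sigma'$ is the inverse of
$q\ot p\mapsto q_{(-1)}p\ot q_{(0)}$.
\end{enumerate}
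\end{main}

The word ``lax'' comes from \cite[Lem.~2.4]{CK}, and the inverse relation between
the two usual YD braidings from \cite[Rem.~2.9]{CK}. Examples~\ref{ex2} \&
\ref{ex3} show that neither can be dropped. Remark~\ref{onesided} discusses a
variant with one-sided flatness, which we leave undecided. We do not revisit the
application to Ehresmann-Schauenburg bialgebroids.

\subsection*{Notation}
We write $\ot$ for $\ot_A$ and $\bx$ for $\bx_U$, and the name of an object also
denotes its identity map. The appendix collects the standard facts we use, and
explains what we mean by the \emph{mirror image} of a statement.

\section{Hopf-Galois comodules and Hopf modules}

\subsection{Hopf-Galois comodules}
For a left comodule $N$, a right comodule $P$, and a left module $X$ over a left
bialgebroid $(U,A)$, Eqs.~\eqref{left} \& \eqref{right} give natural maps
\begin{equation}\label{betasigma}
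\begin{aligned}
\beta_{N,X}&\colon N\ot X\to X\ot N, & n\ot x&\mapsto n_{(-1)}x\ot n_{(0)},\\
\sigma_{X,P}&\colon X\ot P\to P\ot X, & x\ot p&\mapsto p_{[0]}\ot p_{[1]}x.
\end{aligned}
\end{equation}
Their domains are formed with the induced $A$-actions on $N$ and $P$. As in
\cite{CK}, we call $N$, resp.\ $P$, \emph{Hopf-Galois} if $\beta_{N,U}$, resp.\
$\sigma_{U,P}$, is bijective. Since $\beta_{N,X}=\beta_{N,U}\ot_UX$ and
$\sigma_{X,P}=\sigma_{U,P}\ot_UX$, bijectivity then holds for all $X$. By
definition, $U$ is a \emph{right Hopf algebroid} if $\beta_{U,U}$ is bijective, and
a \emph{left Hopf algebroid} if $\sigma_{U,U}$ is.

\begin{lemma}\label{galois}
If $U$ is right Hopf and $\sU$ is flat, then every left comodule is Hopf-Galois. If
$U$ is left Hopf and $\tU$ is flat, then every right comodule is Hopf-Galois.
\end{lemma}

\begin{proof}
For a cofree comodule $U\ot V$, the map $\beta_{U\ot V,U}$ is $\beta_{U,U}\ot V$, up
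to the order in which the factors are written, and so is bijective. Any left
comodule $N$ fits into a sequence of comodules
\[
0\longrightarrow N\xrightarrow{\ \lambda\ }U\ot N
\xrightarrow{\ \Delta\ot N-U\ot\lambda\ }U\ot U\ot N
\]
whose last two terms are cofree. Applying $\eps$ to the first factor gives a left
$A$-linear contraction, so the sequence is exact and remains so under $U\ot-$. By
flatness, it also remains exact under $-\ot U$. Thus $\beta_{-,U}$ is a map of left
exact sequences which is bijective on the last two terms, and hence on the first.
The second claim is the mirror image of the first.
\end{proof}

\subsection{The fundamental theorem}
We recall the definitions of \cite[\S1]{CK}.

\begin{definition}
A \emph{(right-left) Hopf module} is a left comodule $M$ with a right $U$-action that
commutes with the left $A$-action and satisfies
\begin{equation}\label{hopf}
m\cdot a=ms(a),\qquad \lambda(mu)=\lambda(m)\Delta(u).
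\end{equation}
A \emph{Hopf bimodule} is a $U$-bimodule which is a bicomodule with respect to
$\triangleright$ and $\triangleleft$, such that both coactions are left $U$-linear,
and such that \eqref{hopf} holds together with its mirror image
\begin{equation}\label{hopf2}
am=mt(a),\qquad \rho(mu)=\rho(m)\Delta(u).
\end{equation}
The two categories are denoted by $\HM$ and $\HB$.
\end{definition}

A left $A$-module $V$ gives a Hopf module $FV:=U\ot V$, with $U$ acting and coacting
on the first factor. A Hopf module $M$ gives a left $A$-module
$\co M=\{m\mid\lambda(m)=1\ot m\}$, on which $a$ acts by $m\mapsto mt(a)$.

For a Hopf module $M$ and a left $U$-module $Y$, consider
\begin{equation}\label{ellY}
\ell_Y\colon M\ot_U(U\ot Y)\to U\ot(M\ot_UY),\qquad
m\ot_U(u\ot y)\mapsto m_{(-1)}u\ot(m_{(0)}\ot_Uy),
\end{equation}
where $U\ot Y$ has the diagonal action. The formula is balanced over $A$ by
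\eqref{left} and the first equation in \eqref{hopf}, and over $U$ by the second. Put
$\overline M=M\ot_UA$ and $\pi(m)=m\ot_U1$. For $Y=A$, we obtain
\begin{equation}\label{ell}
\ell=(U\ot\pi)\lambda\colon M\to F\overline M,\qquad
\ell(mu)=m_{(-1)}u\ot\pi(m_{(0)}).
\end{equation}
This map is right $U$-linear by the displayed formula, and colinear by
coassociativity. For $M=FV$ we have $\overline M=V$ and $\pi=\eps\ot V$, and $\ell$
is the identity.

\begin{theorem}\label{fund}
Suppose that all left comodules are Hopf-Galois. Then $\ell$ is bijective for every
Hopf module, and $F$ and $\co(-)$ form an adjoint equivalence ${}_A\cM\simeq\HM$, with
unit $\eta(v)=1\ot v$ and counit $u\ot m\mapsto mu$.
\end{theorem}

\begin{proof}
The map $\beta_{U,U}$ intertwines left multiplication on the first factor with the
diagonal action. The composite
\[
M_\blacktriangleleft\ot U=M\ot_U(U_\blacktriangleleft\ot U)
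\xrightarrow{\ M\ot_U\beta_{U,U}\ }M\ot_U(U\ot U)\xrightarrow{\ \ell_U\ }U\ot M
\]
sends $m\ot u$ first to $m\ot_U(u\ot1)$ and then to $m_{(-1)}u\ot m_{(0)}$, so it is
$\beta_{M,U}$. Hence $\ell_U$ is bijective. It is also right $U$-linear in the last
factor, and $\ell=\ell_U\ot_UA$. So $\ell$ is bijective, and every Hopf module is
isomorphic to some $FV$.

If $z\in FV$ is coinvariant, then applying $U\ot\pi$ to $\lambda(z)=1\ot z$ gives
$z=\eta\pi(z)$. As $\pi\eta$ is the identity, $\eta\colon V\to\co(FV)$ is bijective.
The counit is natural, and on $FV$ it is inverse to $F\eta$, so it is always an
isomorphism of Hopf modules. The remaining triangle identity reads $m1=m$.
\end{proof}

\begin{rem}
The hypothesis is also necessary. If $F$ is an equivalence, then $\ell$ is always
bijective, by naturality. For a left comodule $N$, the tensor product of comodules
$N\ot U$ is a Hopf module under right multiplication, and its map $\ell$ is
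$\beta_{N,U}$.
\end{rem}

\section{Equivalences of categories}

\subsection{From Hopf bimodules to YD modules}
A \emph{left-right YD module} is a left module and right comodule $P$, with the same
underlying $A$-bimodule, such that $\sigma_{U,P}$ is left $U$-linear. Written out,
this is the usual condition
\[
u_{(1)}p_{[0]}\ot u_{(2)}p_{[1]}=(u_{(2)}p)_{[0]}\ot(u_{(2)}p)_{[1]}u_{(1)} .
\]
All $\sigma_{X,P}$ are then $U$-linear. The map $\sigma_{A,P}$ is the identity of $P$,
and coassociativity and \eqref{codiag} give
\begin{equation}\label{hex}
\sigma_{X\ot Y,P}=(\sigma_{X,P}\ot Y)(X\ot\sigma_{Y,P}),\qquad
\sigma_{X,P\ot Q}=(P\ot\sigma_{X,Q})(\sigma_{X,P}\ot Q).
\end{equation}
So these modules form a monoidal category $\YD$ with pre-braiding $\sigma$. Its mirror
image is the category $\LYD$ of \emph{left-left} YD modules, with pre-braiding $\beta$.

For $P\in\YD$, give the Hopf module $FP=U\ot P$ the diagonal left action and the right
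coaction
\begin{equation}\label{rho}
\rho=(U\ot\sigma_{U,P})\lambda\colon\quad
u\ot p\mapsto(u_{(1)}\ot p_{[0]})\ot p_{[1]}u_{(2)} .
\end{equation}
This is the tensor product of the right comodules $U$ and $P$, so its induced left
action is right multiplication by $t(a)$. Both coactions are composites of left
$U$-linear maps. They commute because $\Delta$ is coassociative, and \eqref{hopf2} holds
because $\Delta$ is multiplicative. Thus $FP$ is a Hopf bimodule.

\begin{theorem}\label{equiv}
If all left comodules are Hopf-Galois, then $F\colon\YD\to\HB$ is an equivalence, with
quasi-inverse $\co(-)$ and with unit and counit as in Theorem~\ref{fund}.
\end{theorem}

\begin{proof}
Let $M$ be a Hopf bimodule. Then $P:=\overline M$ is a left $U$-module, and $\pi$ is left
$U$-linear. Hence so are
\[
\ell=(U\ot\pi)\lambda\colon M\to U\ot P\qquad\text{and}\qquad
r:=(\pi\ot U)\rho\colon M\to P\ot U .
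\]
By Theorem~\ref{fund}, we may use $\ell$ to identify $M$ with $U\ot P$ as a bimodule and
left comodule. Define $\rho_P(p)=p_{[0]}\ot p_{[1]}:=r(1\ot p)$. By the mirror image of
\eqref{ell}, the map $r$ is right $U$-linear, so
\begin{equation}\label{r}
r(u\ot p)=p_{[0]}\ot p_{[1]}u .
\end{equation}
Applying $U\ot\pi\ot U$ to $(\lambda\ot U)\rho=(U\ot\rho)\lambda$ gives
\begin{equation}\label{rho2}
\rho=(U\ot r)\lambda .
\end{equation}
In particular, $\rho\eta=(\eta\ot U)\rho_P$. The map $\eta\colon P\to M$ is right
$A$-linear and is split by the right $A$-linear map $\pi$, so $\rho_P$ inherits the
comodule axioms from $\rho$. Being colinear, $\eta$ preserves the induced left actions:
\[
\eta(ap)=\eta(p)t(a)=t(a)\ot p=\eta(a\triangleright p).
\]
So the two $A$-bimodule structures on $P$ agree. Now \eqref{r} says that
$\sigma_{U,P}=r$, which is left $U$-linear. Hence $P\in\YD$, and $M=FP$ by \eqref{rho2}.

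By Theorem~\ref{fund}, a morphism of Hopf bimodules $FP\to FQ$ equals $Ff$ for a unique
left $A$-linear $f$. This $f$ is $U$-linear since $f\pi=\pi\circ Ff$, and colinear since
$\eta f=Ff\circ\eta$. So $F$ is an equivalence. Finally, $\pi$ restricts to a bijection
$\co M\to\overline M$. Giving $\co M$ the YD structure of $\overline M$ turns the unit
into the identity and the counit into $\ell^{-1}$.
\end{proof}

\subsection{The two monoidal structures}
For Hopf bimodules $M_1,\dots,M_n$, let $M_1\bx\cdots\bx M_n$ consist of those elements
of $M_1\ot\cdots\ot M_n$ on which, for each $i<n$, the right coaction of $M_i$ agrees
with the left coaction of $M_{i+1}$. The empty product is $U$. To say that $\bx$ is
\emph{lax} monoidal means that there are coherent natural maps from all bracketed
products to the unbracketed ones. It is monoidal if these maps are invertible.

\begin{lemma}\label{products}
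Let $(U,A)$ be a left bialgebroid.
\begin{enumerate}
\item $(\HB,\ot_U,U)$ is monoidal, where $M\ot_UN$ has the outer actions and the coactions
\[
m\ot_Un\mapsto m_{(-1)}n_{(-1)}\ot(m_{(0)}\ot_Un_{(0)}),\qquad
m\ot_Un\mapsto(m_{[0]}\ot_Un_{[0]})\ot m_{[1]}n_{[1]} .
\]
\item If $\tU$ and $\sU$ are flat, then $(\HB,\bx,U)$ is lax monoidal, where cotensor
products have the diagonal actions and the outer coactions.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first map is $\ell_N\circ(M\ot_U\lambda_N)$, so it is well defined. It makes
$M\ot_UN$ a quotient of the tensor product of the left comodules $M$ and $N$, and hence
a comodule whose induced action is right multiplication by $s(a)$. The second map is its
mirror image. The two coactions commute because they do so on each factor. Compatibility
with the left action is inherited from $M$, and with the right action from $N$. The
associativity and unit constraints of $U$-bimodules are colinear because the
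multiplication of $U$ is associative and unital.

(ii) Call $z\in M_1\ot\cdots\ot M_n$ \emph{balanced} if, for all $a\in A$ and $i<n$,
right multiplication by $t(a)$ in the $i$-th factor and by $s(a)$ in the next agree on
$z$. Such a $z$ can be multiplied factorwise on the right by elements of $U^{\ot n}$. The
balanced elements therefore form a $U$-bimodule under the diagonal actions. By
\eqref{left}, \eqref{right}, \eqref{hopf}, and \eqref{hopf2}, applying a coaction to one
factor preserves balanced elements and is $U$-bilinear on them.

Every element of $M_1\bx\cdots\bx M_n$ is balanced: apply $u\mapsto\eps(us(a))$ to the
factor $U$ in its $i$-th defining equation. The cotensor product is thus a joint kernel
of $U$-bilinear maps, and so a bimodule. By flatness, the outer coactions restrict to it.
They are $U$-bilinear by the previous paragraph. Their induced actions are right
multiplication by $s(a)$ in the first factor and by $t(a)$ in the last, as required.

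The maps that remove brackets are induced by the inclusions into tensor products, and by
$\eps$ on empty brackets, where they are inverse to a coaction. They respect the diagonal
actions and outer coactions. They are coherent because their target embeds in
$M_1\ot\cdots\ot M_n$, where all ways of removing brackets agree.
\end{proof}

\begin{prop}\label{cancel}
Suppose that all left comodules are Hopf-Galois, and let $P,Q\in\YD$.
\begin{enumerate}
\item The maps
\[
\phi_{P,Q}\colon F(Q\ot P)\to FP\ot_UFQ,\qquad u\ot q\ot p\mapsto(1\ot p)\ot_U(u\ot q),
\]
make $F$ a monoidal equivalence from $\YD$, with the reversed tensor product, to
$(\HB,\ot_U)$.
\item If $\tU$ and $\sU$ are flat, then $(\HB,\bx)$ is monoidal, and the maps
\[
\psi_{P,Q}=\rho_{FP}\ot Q\colon F(P\ot Q)=FP\ot Q\to FP\bx FQ
\]
make $F$ a monoidal equivalence from $(\YD,\ot)$ to $(\HB,\bx)$.
\end{enumerate}
\end{prop}

\begin{proof}
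We have $FA=U$, and if $P$ or $Q$ is $A$, then both maps are the unit constraints.

(i) For any left module $X$, cancelling $U$ gives a left $U$-linear bijection
\[
FP\ot_UX\to X\ot P,\qquad (u\ot p)\ot_Ux\mapsto ux\ot p .
\]
For $X=FQ$, its inverse is $\phi$. This map is right $U$-linear, and it is left colinear
because $1\ot p$ is coinvariant. Both $\rho\phi$ and $(\phi\ot U)\rho$ send $u\ot q\ot p$ to
\[
\big((1\ot p_{[0]})\ot_U(u_{(1)}\ot q_{[0]})\big)\ot p_{[1]}q_{[1]}u_{(2)},
\]
so it is right colinear. For three factors, both composites of maps $\phi$ send
$u\ot p_3\ot p_2\ot p_1$ to $(1\ot p_1)\ot_U(1\ot p_2)\ot_U(u\ot p_3)$.

(ii) For any right comodule $M$, the map $\rho\ot Q\colon M\ot Q\to M\bx FQ$ has left
inverse $M\ot\pi$. This is also a right inverse, as one sees by applying $M\ot U\ot\pi$ to
the equation defining $M\bx FQ$. So $\psi$ is bijective. It is $U$-bilinear and left
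colinear because $\rho_{FP}$ is. Both $\rho\psi$ and $(\psi\ot U)\rho$ send
$m\ot q\in FP\ot Q$ to
\[
m_{[0]}\ot(m_{[1]}\ot q_{[0]})\ot q_{[1]}m_{[2]},
\]
so it is right colinear. Repeating the cancellation identifies $FP_1\bx\cdots\bx FP_n$,
with or without brackets, with $F(P_1\ot\cdots\ot P_n)$. Since $\pi\psi^{-1}=\pi\ot\pi$,
the identification is always induced by the same map $FP_1\ot\pi\ot\cdots\ot\pi$. Hence
the maps that remove brackets are bijective, and $\psi$ is compatible with the resulting
associator.
\end{proof}

\subsection{Braidings}

\begin{theorem}\label{braided}
Let $U$ be a left and right Hopf algebroid with $\tU$ and $\sU$ flat, and put
$\sigma'_{P,Q}=\beta_{Q,P}^{-1}$. Then there are braidings $\tau,\tau'$ and braided
monoidal equivalences
\[
(\HB,\ot_U,\tau)\simeq(\HB,\bx,\tau')\simeq(\YD,\ot,\sigma)\simeq(\LYD,\ot,\sigma').
\]
The first is the identity functor, the second is $\co(-)$, and the third is the identity
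on underlying $U$-modules.
\end{theorem}

\begin{proof}
By Lemma~\ref{galois}, all the maps \eqref{betasigma} are bijective. So $\sigma$ is a
braiding, and Proposition~\ref{cancel} applies. By \eqref{hex} and naturality,
\[
\sigma_{R,P\ot Q}(R\ot\sigma_{Q,P})=(P\ot\sigma_{R,Q})\,\sigma_{R\ot Q,P}
=\sigma_{Q\ot R,P}(\sigma_{R,Q}\ot P).
\]
This says that $\sigma$ makes the identity of $\YD$ a monoidal functor between the tensor
product and its reverse. Consequently,
\[
\zeta_{P,Q}:=F(\sigma_{Q,P})\,\phi_{P,Q}^{-1}\colon FP\ot_UFQ\to F(P\ot Q)
\]
makes $F$ a monoidal equivalence from $(\YD,\ot)$ to $(\HB,\ot_U)$. Define $\tau$ and
$\tau'$ by transporting $\sigma$ along $(F,\zeta)$ and $(F,\psi)$. This gives the first two
equivalences, the identity functor having the monoidal structure $\xi:=\psi\zeta$.

For the third, we read off a coaction from a half-braiding, as in \cite[Prop.~4.4]{Sch2}.
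Given $P\in\YD$, put $c_X=\sigma_{X,P}^{-1}$ and
$\lambda(p)=p_{(-1)}\ot p_{(0)}:=c_U(p\ot1)$. This map is left $A$-linear, and naturality
along $U\to X$, $u\mapsto ux$, gives
\[
c_X(p\ot x)=p_{(-1)}x\ot p_{(0)} .
\]
Since $c_A$ is the identity, $\lambda$ is counital and induces the given right $A$-action.
Evaluating $c_{U\ot U}=(U\ot c_U)(c_U\ot U)$ on $p\ot1\ot1$ shows that it is coassociative.
As $\beta_{P,X}=c_X$ is $U$-linear, $(P,\lambda)$ lies in $\LYD$. The mirror image of this
construction is its inverse. A $U$-linear map is colinear exactly when it commutes with
$\sigma_{U,-}$, resp.\ $\beta_{-,U}$, so we obtain an isomorphism of categories. It is
strictly monoidal by the second equation in \eqref{hex} and its mirror image, and it takes
$\sigma_{P,Q}$ to $\beta_{Q,P}^{-1}$ by construction.
\end{proof}

This completes the proof of the Main Theorem.

\begin{rem}
The explicit structures of \cite{CK} can now be read off. Write
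$u_{[+]}\ot u_{[-]}=\beta_{U,U}^{-1}(1\ot u)$. In $FP$ we have
\[
u_{[+]}(1\ot p)u_{[-]}=u_{[+](1)}u_{[-]}\ot u_{[+](2)}p=1\ot up,
\]
so the action on $\co M$ is the adjoint action. Next,
\[
\zeta\big((u\ot p)\ot_U(v\ot q)\big)=u_{(1)}v\ot p_{[0]}\ot p_{[1]}u_{(2)}q
\]
is the map that intertwines the braidings in \cite[Thm.~2.7]{CK}, so our $\tau$ is the
braiding considered there. Evaluating $\xi=\psi\zeta$ and $\tau=\phi_{Q,P}\zeta_{P,Q}$ gives
\[
\xi(m\ot_Un)=m_{[0]}n_{(-1)}\ot m_{[1]}n_{(0)},\qquad
\tau(m\ot_Un'u)=m_{[1][+]}\,n'\,m_{[1][-]}\ot_Um_{[0]}u
\]
for $m\in M$, $n\in N$, $n'\in\co N$, and $u\in U$.
\end{rem}

\begin{rem}\label{onesided}
In \cite[Thms.~2.6(i) \& 2.7]{CK}, the equivalence $(\HB,\ot_U)\simeq\YD$ is also asserted
for left and right Hopf algebroids with only $\tU$ flat. The argument there relies on all
left comodules being Hopf-Galois, and whenever they are, our proof applies unchanged.
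However, that property is deduced there from the right Hopf condition alone, an implication
refuted by Example~\ref{ex1}. We do not know whether the assertion holds without it. Under
these hypotheses, the mirror image of Proposition~\ref{cancel}(i) does always give a
monoidal equivalence $(\HB,\ot_U)\simeq\LYD$, and hence a pre-braiding.
\end{rem}

\section{Examples}

The following examples are not used in the proofs. They account for the wording of the
two theorems in the introduction.

\subsection{The side of the flatness assumption}

\begin{example}\label{ex1}
We construct a right Hopf algebroid with $\tU$ projective, and a nonzero Hopf bimodule $M$
with $\co M=0$. Then $\co(-)$ is an equivalence on neither $\HM$ nor $\HB$. By
Theorem~\ref{fund}, some left comodule is not Hopf-Galois, so \cite[Lem.~1.11]{CK} also
needs an additional hypothesis.

Let $C$ be the path algebra of $\bullet\rightrightarrows\bullet$ over a field $k$, and write
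$(-)^*$ for the $k$-dual. All $\Hom$s refer to left modules. Since $C$ is hereditary and has
no nonzero projective injective module, $\Hom_C(C^*,C)=0$. The endomorphisms of
$B:=C\oplus C^*$, acting from the right, therefore form the algebra
\[
A=\begin{pmatrix}C&C^*\\0&C\end{pmatrix}.
\]
As a right $A$-module, $B$ is faithful and is isomorphic to the first row $eA$, where
$e=e_{11}$. Let $A$ act on $B$ from the left through the projection onto its \emph{lower
right} corner $C$. Then $\End_A(B)$ still consists of the right multiplications by $A$. Left
multiplication by $eA$ kills $B$ but no nonzero element of $A$, so $B\ot B=0$ and
$\Hom_A(B,A)=0$. Consider the graded algebra $R$ with $R_0=A$, $R_1=B$, and all other
components zero. We have shown that multiplication induces isomorphisms
\begin{equation}\label{graded}
R_i\ot R_j\cong R_{i+j},\qquad R_{j-i}\cong\Hom_A(R_i,R_j)\qquad(i,j\in\{0,1\}).
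\end{equation}

We now use a graded variant of Lu's endomorphism bialgebroid \cite{Lu}. Let
$U=\End_k(R_0)\times\End_k(R_1)$, with $s$ and $t$ given by left and right multiplication.
As a left $U$-module, $U=\bigoplus_jR_j\ot_kR_j^*$, so $\tU$ is projective. By the first
isomorphism in \eqref{graded}, the rule
\[
(u_1\ot\cdots\ot u_n)(x_1,\dots,x_n)=u_1(x_1)\cdots u_n(x_n)
\]
identifies $U^{\ot n}$ with the $k$-multilinear maps $R^n\to R$ of degree zero. Put
$\Delta(u)(x,y)=u(xy)$ and $\eps(u)=u(1)$. The bialgebroid axioms then follow from the
associativity and unitality of $R$.

To see that $U$ is right Hopf, it suffices by additivity to show that $\beta_{U,R_i}$ is
bijective for $i=0,1$. Since $(R_j^*\ot R_i)^*=\Hom_A(R_i,R_j)\cong R_{j-i}$, the map
$u\ot x\mapsto(y\mapsto u(xy))$ identifies its domain with the $k$-linear endomorphisms of
$R$ of degree $i$. Since $R_i\ot R_j\cong R_{i+j}$, the map $x\ot u\mapsto(y\mapsto xu(y))$
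does the same for its codomain. As $u_{(1)}(x)u_{(2)}(y)=u(xy)$, the map $\beta_{U,R_i}$
becomes the identity.

The projection $g$ onto $R_0$ is a central idempotent of $U$ with $\Delta(g)=g\ot g$. So
$M=gU$ is a nonzero Hopf subbimodule of $U$. A coinvariant $u\in M$ satisfies $u(xy)=xu(y)$,
and in particular $u(x)=xu(1)$. Then $Bu(1)=u(B)=0$, whence $u(1)=0$ and $u=0$.
\end{example}

\subsection{The two conventions in the Main Theorem}

\begin{example}\label{ex2}
Flatness alone does not make $\bx$ associative. Let $A=\mathbb Z$, and let $U$ be the
bialgebra of integer-valued functions on the multiplicative monoid $\{0,1,-1\}$. For an
abelian group $V$ and a grouplike $g\in U$, let $V_g$ be $V$ with both actions given by
evaluation at $0$ and both coactions given by $g$. This is a Hopf bimodule because
$u_{(1)}(0)u_{(2)}=u(0)1=u_{(1)}u_{(2)}(0)$. The inclusion $x\colon\{0,1,-1\}\to\mathbb Z$ is
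grouplike, and $x^2-x$ is twice a basis element of $U$. Hence
\[
(\mathbb Z_x\bx\mathbb Z_{x^2})\bx(\mathbb Z/2)_x=0,\qquad
\mathbb Z_x\bx\big(\mathbb Z_{x^2}\bx(\mathbb Z/2)_x\big)\cong\mathbb Z/2 .
\]
\end{example}

\begin{example}\label{ex3}
One cannot replace $\sigma'$ by $\beta$. Let $A=\mathbb F_7$, and let $U$ be the Taft algebra
generated by a grouplike $g$ and an element $x$, with $g^3=1$, $x^3=0$, $gx=2xg$, and
$\Delta(x)=x\ot1+g\ot x$. An invertible object of $\YD$ is one-dimensional, so it is given by
a character $\chi$ and a grouplike $g^i$. The YD condition reduces to $\chi(g)=2^i$. The
self-braidings $\chi(g^i)$ of these three objects are $1,2,2$, so those in $(\LYD,\beta)$ are
$1,4,4$. Any equivalence is additive and hence $\mathbb F_7$-linear, so a braided monoidal one
would preserve these scalars.
\end{example}

\appendix
\section{Bialgebroids and their (co)modules}

For the material below, see \cite{Bo,Sch2}. Our conventions agree with \cite{CK}.

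\subsection{Bialgebroids and modules}
A \emph{left bialgebroid} $(U,A)$ has algebra maps $s\colon A\to U$ and
$t\colon A^{\mathrm{op}}\to U$ with commuting images. A left $U$-module is an $A$-bimodule by
$a\triangleright x\triangleleft b=s(a)t(b)x$, and we use this structure in tensor products
unless stated otherwise. In particular, $\sU$ is a left and $\tU$ a right $A$-module. On a
right $U$-module, $m\blacktriangleleft a=ms(a)$. The bimodule $U$ is an $A$-coring
$(U,\Delta,\eps)$, with $\Delta$ and $\eps$ unital, such that
\begin{gather*}
u_{(1)}t(a)\ot u_{(2)}=u_{(1)}\ot u_{(2)}s(a),\qquad \Delta(uv)=\Delta(u)\Delta(v),\\
\eps(uv)=\eps\big(us(\eps(v))\big)=\eps\big(ut(\eps(v))\big).
\end{gather*}
Left modules form a monoidal category under $\ot$, with the diagonal action. The unit is $A$,
on which $u$ acts by $a\mapsto\eps(us(a))$. Both $\Delta$ and $\eps$ are left $U$-linear.

\subsection{Comodules}
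A left comodule $N$ over the coring $U$, with coaction $\lambda(n)=n_{(-1)}\ot n_{(0)}$, has
an \emph{induced} right action $n\cdot a=\eps(n_{(-1)}s(a))n_{(0)}$. A right comodule $P$, with
coaction $\rho(p)=p_{[0]}\ot p_{[1]}$, has an induced left action
$ap=p_{[0]}\eps(p_{[1]}s(a))$. Colinear maps preserve these actions, and
\begin{align}
\lambda(n\cdot a)&=n_{(-1)}s(a)\ot n_{(0)}, &
n_{(-1)}t(a)\ot n_{(0)}&=n_{(-1)}\ot n_{(0)}\cdot a,\label{left}\\
\rho(ap)&=p_{[0]}\ot p_{[1]}t(a), &
p_{[0]}\ot p_{[1]}s(a)&=ap_{[0]}\ot p_{[1]}.\label{right}
\end{align}
Both comodule categories are monoidal under the tensor product of $A$-bimodules, with coactions
\begin{equation}\label{codiag}
m\ot n\mapsto m_{(-1)}n_{(-1)}\ot(m_{(0)}\ot n_{(0)}),\qquad
p\ot q\mapsto(p_{[0]}\ot q_{[0]})\ot q_{[1]}p_{[1]} .
\end{equation}

\subsection{Mirror images}
Exchanging $s$ with $t$ and flipping $\Delta$ makes the same ring $U$ a left bialgebroid over
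$A^{\mathrm{op}}$. This leaves $U$-actions unchanged and reverses the order of tensor products
over $A$. It exchanges left with right comodules, $\beta$ with $\sigma$, left Hopf with right
Hopf, and $\sU$ with $\tU$. The \emph{mirror image} of a statement is obtained by applying it
to this bialgebroid.

\end{document}
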